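\documentclass[aps,prd,10pt,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Thermal and atmospheric limits on neutrino dephasing from an ultralight axion-like background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the derivative couplings $g_i$ of an ultralight axion-like particle (ALP) to the neutrino mass eigenstates, whose differences $\Delta g_{ij}$ produce energy-independent dephasing. The same differences let leptonic charged-current collisions emit ALPs with no suppression by the neutrino mass. We obtain this thermal rate in closed form for Boltzmann statistics and derive a momentum-independent lower bound for Fermi statistics. For a standard thermal history below $0.4\GeV$, the limit $\Delta\Neff<0.107$ then requires $|\Delta g|<8.9\times10^{-3}\GeV^{-1}$ when $g_2=g_3$, and $|\Delta g_{ij}|<1.1\times10^{-2}\GeV^{-1}$ for every flavor pattern. Neither a halo population nor an electroweak embedding is assumed. The first limit is about 60 times below the KamLAND scale and 30 times below the pion-decay sensitivity, and an estimate including quarks lowers it to $5.6\times10^{-3}\GeV^{-1}$. We also show that the averaged disappearance of TeV muon neutrinos in the Earth has, at leading order, the form of a signal already tested by IceCube. For ALP dark matter with $m_a\ll10^{-14}\eV$, this matching gives $2.3\times10^{-3}$, $3.3\times10^{-3}$, and about $8\times10^{-3}\GeV^{-1}$ for $g_1=g_2$, $g_1=g_3$, and $g_2=g_3$. For $g_1=g_2$, it improves the reactor scale by three orders of magnitude and the invisible-Higgs bound by a factor of 3.5.
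\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A weak coupling to a light boson can be tested in two ways. A classical background of the boson can shift the phases measured in an interferometer, and a hot medium can radiate its quanta. When one coefficient controls both effects, a limit on the radiation is also a limit on the phase.

An axion-like particle (ALP) coupled to the neutrino current is an example. As dark matter, it supplies an oscillating potential that does not depend on the neutrino energy~\cite{HuangNath}. Couto e Silva and S\'anchez-Vega~\cite{Source} studied couplings $g_i$ that are diagonal in the mass basis and showed that unresolved variations of the field reduce the oscillation contrast. From reactor damping limits~\cite{DeRomeri,Beccaria}, they obtained coupling differences of $0.83\GeV^{-1}$ for JUNO and $0.5\GeV^{-1}$ for KamLAND, with $g_2=g_3$. They also estimated a pion-decay sensitivity of $0.3\GeV^{-1}$. Their much smaller invisible-Higgs bound, $8.31\times10^{-3}\GeV^{-1}$, requires a particular dimension-seven operator to remain valid at the Higgs mass.

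Dark radiation is a standard probe of light bosons~\cite{Brust,Baumann}. For the neutrino current, earlier studies considered $\nu\nu\to aa$ and neutrino decay~\cite{HuangNath}, or worked with the pseudoscalar form of the coupling~\cite{Chung}. Those rates vanish with the neutrino mass. There is, however, a charged-current contact vertex that survives in the massless limit. Altmannshofer, Dror, and Gori~\cite{ADG} showed that it enhances meson and $W$ decays, and Ref.~\cite{Source} applied it to the present model. To our knowledge, its effect on the primordial ALP abundance has not been calculated.

We carry out this calculation for collisions among leptons. These collisions are perturbative throughout the QCD crossover, and they depend only on the coupling differences that enter oscillations. They therefore limit the dephasing for every flavor pattern, without an assumption about the common part of the $g_i$.

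We then return to the dephasing signal and consider neutrinos crossing the Earth at TeV energies. The relation between an ultralight background and Lorentz-violating coefficients is known~\cite{Cordero}, and atmospheric data have been used to constrain the averaged effect of vector dark matter~\cite{Brzeminski}. Astrophysical flavor ratios test couplings that are misaligned with the mass basis~\cite{Arguelles}, but they are insensitive to diagonal $g_i$~\cite{Source}. For diagonal couplings, we include the matter potential and identify the published IceCube limit that corresponds to the averaged signal.

Section~\ref{sec:contact} derives the leptonic contact interaction, and Sec.~\ref{sec:rate} gives the thermal rate and its lower bound. Section~\ref{sec:cosmo} converts this bound into a limit on the couplings. Section~\ref{sec:neutrinos} treats reactor and atmospheric neutrinos and compares the results with earlier limits. Our conclusions are in Sec.~\ref{sec:conclusions}. Appendices~\ref{app:phase}, \ref{app:pauli}, and \ref{app:mass} contain the phase-space integrals, the bounds on the Pauli factors, and the muon-mass correction.

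\section{Low-energy interaction and leptonic contact vertex}
\label{sec:contact}

\subsection{The interaction at the weak vertices}

We use the low-energy theory of Ref.~\cite{Source},
\begin{equation}
 \mathcal L_{a\nu}=(\partial_\mu a)\sum_i g_i\,\bar\nu_i\gamma^\mu P_L\nu_i ,
 \label{eq:L}
\end{equation}
with real $g_i$, $\Delta g_{ij}=g_i-g_j$, and $\hbar=c=k_B=1$. In vacuum, the background changes the relative phase of states $i$ and $j$ by $-\Delta g_{ij}(a_D-a_P)$, where $a_P$ and $a_D$ are the field values at production and detection.

The substitution $\nu_{iL}=e^{\ii g_ia}\chi_{iL}$ removes Eq.~\eqref{eq:L} and leaves the neutral current unchanged~\cite{ADG,Source}. We neglect the terms proportional to the neutrino masses and the loop-order couplings to $W$ and $Z$ pairs. The ALP then appears only in the Fermi interaction $-2\sqrt2G_FJ^\mu J_\mu^\dagger$, through
\begin{equation}
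 J^\mu=\sum_{\alpha,i}U_{\alpha i}e^{\ii g_ia}\,
 \bar\ell_\alpha\gamma^\mu P_L\chi_i+J^\mu_{\rm had},
 \label{eq:current}
\end{equation}
where $U$ is the mixing matrix.

The product of two leptonic currents carries the phase $e^{\ii\Delta g_{ij}a}$. Its term linear in the field is $a\,\mathcal O$, with
\begin{equation}
 \begin{aligned}
 \mathcal O={}&-2\sqrt2\,\ii G_F\sum_{\alpha\beta ij}
 U_{\alpha i}U_{\beta j}^*\,\Delta g_{ij}\\
 &\times(\bar\ell_\alpha\gamma^\mu P_L\chi_i)
 (\bar\chi_j\gamma_\mu P_L\ell_\beta).
 \end{aligned}
 \label{eq:O}
\end{equation}
A common shift of the $g_i$ cancels because leptonic reactions conserve the number of neutrinos minus antineutrinos.

\subsection{Flavor dependence}

Each term of Eq.~\eqref{eq:O} has the spinor structure of muon decay, and the ALP leg adds no momentum factor. Label the momenta of $\chi_i$ and $\ell_\beta$ by $p_1,p_2$, and those of $\ell_\alpha$ and $\chi_j$ by $p_3,p_4$. For any assignment of the legs to the initial and final states,
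\begin{equation}
 \begin{aligned}
 \sum_{\rm spins}|\mathcal M|^2={}&128\,G_F^2\,
 |U_{\alpha i}|^2|U_{\beta j}|^2(\Delta g_{ij})^2\\
 &\times(p_1\!\cdot p_2)(p_3\!\cdot p_4).
 \end{aligned}
 \label{eq:M2}
\end{equation}
For $i\neq j$ the four fields are distinct, so different terms and assignments do not interfere. The sum over all indices already includes the Hermitian conjugate of each term.

We retain electrons and muons. Define
$S_{\alpha\beta}=\sum_{ij}|U_{\alpha i}|^2|U_{\beta j}|^2(\Delta g_{ij})^2$
and $w_i=|U_{ei}|^2+|U_{\mu i}|^2$. Since $\sum_iw_i=2$, the total flavor factor is
\begin{equation}
 \begin{aligned}
 S=\sum_{\alpha,\beta=e,\mu}S_{\alpha\beta}
 &=2\sum_{i>j}w_iw_j(\Delta g_{ij})^2\\
 &=4\min_c\sum_iw_i(g_i-c)^2 .
 \end{aligned}
 \label{eq:S}
\end{equation}

To allow a direct comparison, we take the mixing inputs of Ref.~\cite{Source}: $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{23}=0.55$, and $\delta_{\rm CP}=1.2\pi$. They give $w=(0.769,0.671,0.560)$ and
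\begin{equation}
 S=1.032\,\Delta g_{21}^2+0.861\,\Delta g_{31}^2+0.751\,\Delta g_{32}^2 .
 \label{eq:Snum}
\end{equation}
Thus $S$ vanishes only for universal couplings, which produce no dephasing. When two couplings are equal, we write $\Delta g$ for the remaining difference.

\section{Thermal production of ALPs}
\label{sec:rate}

\subsection{Absorption and emission}

Consider a plasma at temperature $T$ with negligible chemical potentials. Let $f$ be the occupation of an ALP mode with null momentum $k$ and energy $\omega=xT$. At leading order in the ALP coupling, it obeys~\cite{Weldon,Bodeker}
\begin{equation}
 \frac{\dd f}{\dd t}=\Gamma\,(f_B-f),\qquad
 \Gamma=(1-e^{-x})\,\Gamma_{\rm abs},
 \label{eq:kinetic}
\end{equation}
where $f_B=(e^x-1)^{-1}$ and the derivative is taken at fixed comoving momentum. The rate $\Gamma_{\rm abs}$ describes absorption, and the subtracted term describes emission.

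Semileptonic reactions change quark flavor numbers that the strong and electromagnetic interactions conserve. They therefore add a nonnegative rate and do not interfere with Eq.~\eqref{eq:O} at order $G_F^2$. Omitting them, together with the tau lepton, underestimates $\Gamma$. Retaining only calculable channels is also the strategy used for the QCD axion in Ref.~\cite{Notari}.

For massless electrons and muons, Eq.~\eqref{eq:M2} gives
\begin{equation}
 \begin{aligned}
 \Gamma_{\rm abs}={}&\frac{64G_F^2S}{\omega}\sum_{\rm channels}
 \int\prod_{n=1}^4\dd\Pi_n\,(2\pi)^4\delta^4(\Sigma p)\\
 &\times(p_1\!\cdot p_2)(p_3\!\cdot p_4)
 \prod_{\rm in}n_F\prod_{\rm out}(1-n_F).
 \end{aligned}
 \label{eq:abs}
\end{equation}
Here $\dd\Pi=\dd^3p/[(2\pi)^32E]$, $n_F$ is the Fermi distribution, and the delta function includes the ALP momentum. Ten channels are open. In four of them the ALP and one fermion produce three fermions. In the other six the ALP is absorbed in a two-fermion collision.

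\subsection{The rate for Boltzmann statistics}

With $n_F\to e^{-E/T}$ and $1-n_F\to1$, the integrals in Appendix~\ref{app:phase} give
\begin{equation}
 \Gamma=\frac{4G_F^2S\,T^7}{\pi^5}\,\frac{1-e^{-x}}{x}\,F(x),
 \label{eq:Gamma}
\end{equation}
with
\begin{equation}
 F(x)=20+10x+\frac{x^2}{3}+\frac{x^3}{2}.
 \label{eq:F}
\end{equation}
The cubic term comes from the channels with one incoming fermion. As a check, $e^{-x/2}F(x)$ has no term linear in $x$, in agreement with detailed balance.

No neutrino mass appears in Eq.~\eqref{eq:Gamma}. The rate is also nearly flat in momentum: $(1-e^{-x})F/x$ equals $20$, $19.5$, $19.6$, $21.1$, and $23.9$ at $x=0,1,2,3,4$. This suggests replacing it by a constant lower bound, which makes the kinetic equation elementary.

\subsection{A lower bound for Fermi statistics}

Fermi statistics multiplies the Boltzmann integrand by $(1+e^{-E/T})^{-1}$ for each of the four legs. The exact rate therefore has the form of Eq.~\eqref{eq:Gamma}, with a smaller function in place of $F$. Appendix~\ref{app:pauli} shows that this function is at least
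\begin{equation}
 F_-(x)=15.5+6.9x+0.131x^2+0.117x^3
 \label{eq:Fminus}
\end{equation}
for every $x>0$. The minimum of $(1-e^{-x})F_-(x)/x$ is $12.81$, reached near $x=3.3$. For massless leptons, every ALP mode consequently relaxes at a rate
\begin{equation}
 \Gamma\geq\frac{4\times12.8}{\pi^5}\,G_F^2S\,T^7>0.167\,G_F^2S\,T^7 .
 \label{eq:floor}
\end{equation}

The muon mass is a small correction because typical collision energies are several times $T$. To first order in $m_\mu^2/T^2$, and for Boltzmann statistics, it reduces the rate by less than $0.15\,m_\mu^2/T^2$ for all momenta and flavor patterns; see Appendix~\ref{app:mass}. We therefore use
\begin{equation}
 \Gamma_0(T)=0.167\,G_F^2S\,T^7
 \left(1-0.15\,\frac{m_\mu^2}{T^2}\right)
 \label{eq:Gamma0}
\end{equation}
for $T\geq100\MeV$. The last factor comes from an expansion rather than an inequality. It changes the final coupling limit by about 3\%, so its own corrections are unimportant.

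\section{Dark radiation and the coupling differences}
\label{sec:cosmo}

\subsection{From the rate to the relic abundance}

Let $g_*$ and $g_{*s}$ count the energy and entropy degrees of freedom of the plasma. The scale factor satisfies $R\propto(Tg_{*s}^{1/3})^{-1}$, and the expansion rate is $H=(\pi^2g_*/90)^{1/2}T^2/M_{\rm Pl}$, with $M_{\rm Pl}=2.435\times10^{18}\GeV$. We neglect the ALP share of the energy and entropy, which is a few percent.

Define a comparison distribution $f_0$ that vanishes at $T_2=398\MeV$, evolves with the rate $\Gamma_0$ down to $T_1=100\MeV$, and is constant afterward. Since $RT$ does not decrease with time, neither does $f_B$ at fixed comoving momentum, and hence $f_0\leq f_B$. Subtracting the two kinetic equations gives
\begin{equation}
 \frac{\dd(f-f_0)}{\dd t}=-\Gamma(f-f_0)+(\Gamma-\Gamma_0)(f_B-f_0).
 \label{eq:compare}
\end{equation}
The last term is nonnegative, also below $T_1$, where $\Gamma_0$ is set to zero. Thus $f\geq f_0$ for any initial ALP population. The same argument shows that $f_0$ increases with $S$.

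The optical depth between temperatures $T$ and $T_1$ is
\begin{equation}
 \begin{aligned}
 \tau(T)&=\int\Gamma_0\,\dd t=1.67\times10^8\GeV^{-3}\,S\,I(T),\\
 I(T)&=\int_{T_1}^{T}\frac{T'^5-0.15\,m_\mu^2T'^3}{\sqrt{g_*}}\,
 \dd\ln\bigl(T'g_{*s}^{1/3}\bigr).
 \end{aligned}
 \label{eq:tau}
\end{equation}
The final distribution is $f_0=\int f_B\,e^{-\tau}\dd\tau$. Because $\tau$ is the same for all modes, this is a superposition of thermal spectra. A scalar that leaves equilibrium at $T$ contributes $N(T)=\frac47(10.75/g_{*s})^{4/3}$ to $\Neff$. We obtain
\begin{equation}
 \Delta\Neff\geq\int_{T_1}^{T_2}N(T)\,e^{-\tau(T)}\,\dd\tau(T).
 \label{eq:Neff}
\end{equation}

\subsection{The limit from leptonic collisions}

Table~\ref{tab:history} gives the inputs to Eq.~\eqref{eq:Neff}, using the equation of state of Ref.~\cite{Borsanyi}. To find $I$, we treat its integrand as an exponential in $\ln(Tg_{*s}^{1/3})$ between neighboring rows. The abundance follows by multiplying each decrease of $e^{-\tau}$ by the mean of the two adjacent values of $N$. For $S=1.5\times10^{-4}\GeV^{-2}$, the twelve terms add to $0.109$. The variation of the integrand within the intervals gives a quadrature error below $0.001$.

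\begin{table}[t]
\caption{Thermal history in steps of $0.05$ in $\log_{10}T$. Starred rows are tabulated in Ref.~\cite{Borsanyi}; the others use its cubic interpolation in $\log_{10}T$. The integral $I$ is in units of $10^{-6}\GeV^5$. The last column uses $S=1.5\times10^{-4}\GeV^{-2}$.}
\label{tab:history}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
$T$ [MeV] & $g_*$ & $g_{*s}$ & $N$ & $I$ & $e^{-\tau}$\\
\hline
$100^*$ & 17.6 & 17.2 & 0.305 & 0 & 1\\
112 & 18.5 & 18.0 & 0.287 & 0.35 & 0.991\\
126 & 20.3 & 19.7 & 0.256 & 1.05 & 0.974\\
$141^*$ & 24.1 & 22.8 & 0.209 & 2.40 & 0.942\\
$158^*$ & 29.8 & 27.7 & 0.161 & 4.83 & 0.886\\
178 & 35.4 & 32.8 & 0.129 & 8.62 & 0.806\\
200 & 40.3 & 37.4 & 0.1085 & 14.5 & 0.695\\
224 & 44.4 & 41.5 & 0.0943 & 24.0 & 0.548\\
$251^*$ & 47.8 & 45.1 & 0.0845 & 39.5 & 0.372\\
282 & 50.6 & 48.0 & 0.0776 & 65.1 & 0.196\\
$316^*$ & 53.0 & 50.7 & 0.0723 & 109 & 0.066\\
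355 & 55.4 & 53.2 & 0.0678 & 184 & 0.010\\
398 & 57.7 & 55.7 & 0.0637 & 314 & 0.000
\end{tabular}
\end{ruledtabular}
\end{table}

Goldstein and Hill~\cite{GoldsteinHill} combine primordial abundances, cosmic microwave background data, and baryon acoustic oscillations. With the prior $\Delta\Neff>0$, they find $\Delta\Neff<0.107$ at 95\% credibility. Since Eq.~\eqref{eq:Neff} increases with $S$, this requires
\begin{equation}
 S<1.5\times10^{-4}\GeV^{-2}.
 \label{eq:main}
\end{equation}
For the reactor benchmark $g_2=g_3$, Eq.~\eqref{eq:Snum} gives $S=1.89\,\Delta g^2$, and therefore
\begin{equation}
 |\Delta g|<8.9\times10^{-3}\GeV^{-1}.
 \label{eq:benchmark}
\end{equation}

For a general pattern, we minimize $S$ over the third coupling at fixed $\Delta g_{ij}$. The last form of Eq.~\eqref{eq:S} gives $S\geq4w_iw_j(\Delta g_{ij})^2/(w_i+w_j)$. The smallest coefficient is $1.22$, for the pair $32$. Hence
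\begin{equation}
 |\Delta g_{ij}|<1.1\times10^{-2}\GeV^{-1}
 \label{eq:allpatterns}
\end{equation}
for all three pairs, whatever the common coupling.

The same table shows the dependence on the cosmological input. For $S=8\times10^{-5}\GeV^{-2}$, the sum is $0.093$. This exceeds the limit $\Delta\Neff<0.0913$ that Ref.~\cite{GoldsteinHill} obtains without baryon acoustic oscillations, so that data set gives $|\Delta g|<6.5\times10^{-3}\GeV^{-1}$ for $g_2=g_3$. For $S=1.6\times10^{-3}\GeV^{-2}$, the sum is $0.205$. Even the looser requirement $\Delta\Neff<0.2$ thus gives $|\Delta g|<0.03\GeV^{-1}$. Near Eq.~\eqref{eq:main}, the abundance grows approximately as $S^{1/4}$. A 2\% error in $g_{*s}$ then shifts the coupling limit by about 5\%.

\subsection{Hadronic channels}
\label{sec:hadrons}

The semileptonic terms in $J^\mu J_\mu^\dagger$ contain one neutrino field and depend on the individual $g_i$. For free massless quarks, their kinematics is the same as in Eq.~\eqref{eq:abs}. Three colors and the two conjugate operators replace $S$ by
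\begin{equation}
 6\,(|V_{ud}|^2+|V_{us}|^2)\sum_iw_ig_i^2\simeq6\sum_iw_ig_i^2\geq\frac32S ,
 \label{eq:quarks}
\end{equation}
where the inequality follows from Eq.~\eqref{eq:S}.

Suppose that the hadronic rate is at least a fraction $h$ of this free-quark rate over the temperatures in Table~\ref{tab:history}. Equation~\eqref{eq:main} then becomes
\begin{equation}
 \left(1+\tfrac32h\right)S<1.5\times10^{-4}\GeV^{-2}.
 \label{eq:h}
\end{equation}
The estimate $h=1$ gives $|\Delta g|<5.6\times10^{-3}\GeV^{-1}$ for $g_2=g_3$. We have not calculated $h$ in the crossover, and Eqs.~\eqref{eq:main}--\eqref{eq:allpatterns} use only $h\geq0$.

\subsection{Range of validity}
\label{sec:validity}

The limit assumes radiation domination from about $0.4\GeV$, with no later dilution of the ALPs or other reduction of $\Neff$. It applies to any ALP that remains relativistic and stable through recombination, whether or not it contributes to the dark matter. Equation~\eqref{eq:L} must hold at the collision energies involved, which reach a few GeV. A late phase transition that changes the light spectrum, as in Ref.~\cite{Chung}, would evade the argument.

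Emission of a second ALP is suppressed by $(\Delta g\,T)^2\sim10^{-5}$ at the limit. For much larger couplings, the comparison can begin at a lower temperature, where this parameter is still small.

The reactor scales are also excluded if the Universe was never hotter than $100\MeV$. Keep only $S_{ee}$, which needs no muon-mass correction, and let $\Gamma_0$ act at all lower temperatures. Then $I\geq(0.1\GeV)^5/(5\sqrt{17.6})$ and $N\geq0.305$, so
\[
 \Delta\Neff\geq0.305\left[1-\exp(-79.6\GeV^2\,S_{ee})\right].
\]
For $g_2=g_3$, $S_{ee}=0.437\,\Delta g^2$, and the limit is $|\Delta g|\lesssim0.11\GeV^{-1}$.

\section{Neutrino probes of the allowed couplings}
\label{sec:neutrinos}

\subsection{Reactor baselines}

Let $b=\dd a/\dd s$ be the derivative of the dark-matter field along the neutrino path. Up to halo-velocity corrections, $\avg{b^2}=\rho_a$, where $\rho_a$ is the local ALP density. For a symmetric field distribution, each vacuum interference term is multiplied by $\mathcal C_{ij}=\avg{\cos[\Delta g_{ij}(a_D-a_P)]}$~\cite{Source}.

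The Cauchy--Schwarz inequality gives $\avg{(a_D-a_P)^2}\leq\rho_aL^2$ for a path of length $L$. Together with $1-\cos y\leq y^2/2$, this implies
\begin{equation}
 1-\mathcal C_{ij}\leq\tfrac12(\Delta g_{ij})^2\rho_aL^2
 \label{eq:contrast}
\end{equation}
for any ALP mass. We take $\rho_a=0.4\GeV\,\mathrm{cm}^{-3}$, or $\sqrt{\rho_a}=1.753\times10^{-21}\GeV^2$. Equation~\eqref{eq:allpatterns} then limits the loss of contrast to $1.4\times10^{-5}$ at the JUNO distance of $52.5$ km, and to $1.6\times10^{-4}$ at the KamLAND distance of $180$ km. The damping exponents allowed by the reactor fits are $0.076$ and $0.36$~\cite{Source,Beccaria,DeRomeri}. Under the assumptions of Sec.~\ref{sec:validity}, the signal is more than three orders of magnitude below both.

\subsection{TeV neutrinos in matter}
\label{sec:icecube}

Paths through the Earth are long enough to test the remaining couplings. In the flavor basis, the Hamiltonian is
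\begin{equation}
 H=V(s)\,|e\rangle\langle e|+W,\qquad W=H_{\rm vac}-b\,G,
 \label{eq:H}
\end{equation}
where $V=\sqrt2G_FN_e$ and $G_{\alpha\beta}=\sum_iU_{\alpha i}g_iU_{\beta i}^*$. We assume $m_aL\ll1$, so that $b$ is constant during a flight. For the Earth's diameter, this means $m_a\ll1.5\times10^{-14}\eV$.

At TeV energies the vacuum phase is small. We treat $W$ as a perturbation and retain $V$ exactly. The first-order amplitudes for $\nu_\mu\to\nu_\tau$ and $\nu_\mu\to\nu_e$ then give
\begin{equation}
 \begin{aligned}
 1-P_{\mu\mu}&=|W_{\tau\mu}|^2L^2+|W_{e\mu}|^2\ell^2,\\
 \ell&=\left|\int_0^L\dd s\,e^{\ii\int_0^sV\dd s'}\right|,
 \end{aligned}
 \label{eq:second}
\end{equation}
for an arbitrary density profile. If the exposure covers many ALP periods, $\avg{b}=0$ and the cross terms with $H_{\rm vac}$ average away. The change in the survival probability is
\begin{equation}
 \delta\overline P_{\mu\mu}=-\rho_a\left(|G_{\mu\tau}|^2L^2+|G_{e\mu}|^2\ell^2\right).
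 \label{eq:dP}
\end{equation}
This result is the same for neutrinos and antineutrinos, and it uses only the variance of the field. Matter suppresses the second term, since $\ell\leq2/V$ at constant density. It does not affect the first term at this order.

IceCube searched for a constant coefficient $a_{\mu\tau}$ added to the two-flavor Hamiltonian~\cite{IceCubeLV}. The analysis used two years of upgoing muons with reconstructed energies from $400\GeV$ to $18$ TeV. With the diagonal coefficients set to zero, it found
\[
 |\mathrm{Re}\,a_{\mu\tau}|,\ |\mathrm{Im}\,a_{\mu\tau}|<2.0\times10^{-24}\GeV
\]
at 90\% confidence. The two-flavor vacuum entry is real, so an imaginary coefficient does not interfere with it and gives $\delta P_{\mu\mu}=-(\mathrm{Im}\,a_{\mu\tau})^2L^2$. This has the form of the first term in Eq.~\eqref{eq:dP} at every energy and zenith angle, and no representative baseline is needed. Matching the two signals yields
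\begin{equation}
 |G_{\mu\tau}|\lesssim1.14\times10^{-3}\GeV^{-1}
 \left(\frac{0.4\GeV\,\mathrm{cm}^{-3}}{\rho_a}\right)^{1/2}.
 \label{eq:Gmutau}
\end{equation}

If only mass state $n$ has a different coupling, unitarity gives $|G_{\mu\tau}|=|\Delta g|\,|U_{\mu n}U_{\tau n}|$. The mixing factors are $0.145$, $0.349$, and $0.486$ for $n=1,2,3$. At the reference density,
\begin{equation}
 |\Delta g|\lesssim
 \begin{cases}
 8\times10^{-3}\GeV^{-1}, & g_2=g_3,\\
 3.3\times10^{-3}\GeV^{-1}, & g_1=g_3,\\
 2.3\times10^{-3}\GeV^{-1}, & g_1=g_2.
 \end{cases}
 \label{eq:icecube}
\end{equation}

Three effects determine the accuracy of this matching. We estimate them at the limits above, with the mantle value $V=1.7\times10^{-22}\GeV$ and the diameter $L_\oplus=6.46\times10^{22}\GeV^{-1}$.

First, the $\mu$--$\tau$ block replaces $L^2$ by $\sin^2(\lambda L)/\lambda^2$, where $\lambda$ is half its level splitting, including the diagonal entries. The root-mean-square ALP contribution to $\lambda L_\oplus$ is below $0.15$. For a Gaussian field, this changes the signal by about 2\%, with a similar correction from the vacuum phase at the lowest energies.

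Second, the electron term in Eq.~\eqref{eq:dP} is at most a fraction $(|U_{en}|^2/|U_{\tau n}|^2)(2/VL_\oplus)^2$ of the vertical signal. This is 10\%, 3\%, and 0.2\% for $n=1,2,3$.

Third, virtual transitions through $\nu_e$ shift the $\mu$--$\tau$ amplitude by a relative amount $\sqrt{\rho_a}\,|\Delta g|\,|U_{en}|^2/V$. The corresponding values are $0.055$, $0.010$, and $0.0005$. The two signals therefore agree to roughly 10\% for $g_2=g_3$ and to a few percent for the other patterns.

Equation~\eqref{eq:icecube} is a matching to a published limit, and the confidence level belongs to that analysis. Like the reactor scales, it assumes that the exposure samples a field of density $\rho_a$; two years contain many periods for $m_a\gtrsim10^{-21}\eV$. It weakens for combinations of $\Delta g_{21}$ and $\Delta g_{31}$ that nearly cancel in $G_{\mu\tau}$. The thermal limit covers those combinations, as well as the much larger couplings for which the expansion in $W$ fails.

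\subsection{Comparison with earlier limits}

Table~\ref{tab:summary} collects the results. For $g_2=g_3$, the leptonic limit is about 90 times below the JUNO scale, 60 times below the KamLAND scale, and 30 times below the pion sensitivity. For $g_1=g_2$, the thermal and atmospheric results improve the JUNO scale by factors of about 330 and 1400. The reactor scales grow as $\rho_a^{-1/2}$, so the thermal limit gains further if ALPs are only part of the dark matter.

\begin{table*}[t]
\caption{Limits and matching scales for $|\Delta g|$, in units of $10^{-3}\GeV^{-1}$. The first five rows are from Ref.~\cite{Source}, with its single-mode reactor values; $\bar\epsilon$ is the undetermined NA62 acceptance. Oscillation entries use $\rho_a=0.4\GeV\,\mathrm{cm}^{-3}$. The reactor, IceCube, and kaon inputs are at 90\%, and the Higgs and $\Neff$ inputs at 95\%.}
\label{tab:summary}
\begin{ruledtabular}
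\begin{tabular}{lcccl}
Probe & $g_2=g_3$ & $g_1=g_3$ & $g_1=g_2$ & Additional assumption\\
\hline
JUNO & 830 & & 3180 & ALP dark matter\\
KamLAND & 510 & & & ALP dark matter\\
$\pi\to e\nu a$ & $\sim300$ & & & \\
$K\to\mu\nu a$ & $72/\sqrt{\bar\epsilon}$ & & & \\
Invisible Higgs decay & 8.3 & 8.3 & 8.3 & Dimension-seven operator valid at $m_h$\\
\hline
$\Delta\Neff<0.107$, leptons & 8.9 & 9.2 & 9.6 & Standard history below $0.4\GeV$\\
$\Delta\Neff<0.0913$, leptons & 6.5 & 6.7 & 7.0 & Same\\
$\Delta\Neff<0.107$, with quarks (estimate) & 5.6 & 5.8 & 6.1 & Same, and $h=1$\\
IceCube matching & $\simeq8$ & 3.3 & 2.3 & ALP dark matter, $m_a\ll10^{-14}\eV$
\end{tabular}
\end{ruledtabular}
\end{table*}

The Higgs bound of Ref.~\cite{Source} can be written as $\sum_{i>j}(\Delta g_{ij})^2<1.38\times10^{-4}\GeV^{-2}$. Our baseline leptonic limit is slightly weaker numerically, but it replaces the assumption about the operator at $m_h$ with one about the thermal history. Diagonalizing Eq.~\eqref{eq:Snum} gives $S\geq0.80\sum_{i>j}(\Delta g_{ij})^2$. The thermal region therefore lies entirely inside the Higgs ellipse when $S<1.10\times10^{-4}\GeV^{-2}$. This holds for the second data set with leptons alone. For the baseline data set, it holds if hadrons supply at least a quarter of the free-quark rate. Independently, the IceCube matching is below the Higgs bound by factors of 3.5 for $g_1=g_2$ and 2.5 for $g_1=g_3$.

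\section{Discussion and conclusions}
\label{sec:conclusions}

The coupling differences that dephase neutrino oscillations also bring the ALP into contact with the primordial plasma. Leptonic charged-current collisions absorb and emit it at a rate proportional to $G_F^2S\,T^7$, where $S$ is a positive-definite combination of those differences. For massless leptons with Fermi statistics, Eq.~\eqref{eq:floor} bounds this rate from below at every momentum.

For a standard thermal history, the measured radiation density then restricts all three differences to $|\Delta g_{ij}|<1.1\times10^{-2}\GeV^{-1}$, with $8.9\times10^{-3}\GeV^{-1}$ for the reactor benchmark. The result holds throughout the ultralight mass range and for any dark-matter fraction. It leaves a loss of contrast of at most $1.4\times10^{-5}$ at JUNO. An observation of energy-independent dephasing at reactor baselines could thus be attributed to this interaction only if the early Universe departed from the assumptions of Sec.~\ref{sec:validity}.

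Atmospheric neutrinos test the same couplings without that cosmological input. At TeV energies, matter suppresses conversion to $\nu_e$, and the averaged ALP signal takes the form already constrained by IceCube. For the three patterns considered, the matching reaches $(2\text{--}8)\times10^{-3}\GeV^{-1}$.

Two further calculations would sharpen these limits. The semileptonic rate in the QCD crossover would fix $h$ and also constrain the common coupling. A three-flavor fit to the larger IceCube sample used in Ref.~\cite{IceCubeDec}, with the baseline dependence of Eq.~\eqref{eq:dP}, would replace our matching by a dedicated limit.

\appendix

\section{Phase-space integrals}
\label{app:phase}

We set $T=1$ in the appendices. An incoming massless leg has $\int\dd\Pi\,e^{-E}=1/(4\pi^2)$. Brackets denote averages with the normalized measure, for which $\avg{E^n}=(n+1)!$ and $\avg{(1-\cos\theta)^n}=2^n/(n+1)$. We write $K$ for the total incoming momentum and $s=K^2$. By Eqs.~\eqref{eq:abs} and \eqref{eq:Gamma}, the sum of the channel integrals is $F(x)/(16\pi^5)$.

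Consider first one incoming fermion. By symmetry we may take it to be leg 1, so that $s=u\equiv2k\cdot p_1$. The three-body phase space has volume $s/(256\pi^3)$. In the rest frame of $K$, leg 2 has energy $z\sqrt s/2$, with density $2z\,\dd z$, and $p_3\cdot p_4=s(1-z)/2$. Averaging its direction replaces $p_2^\mu$ by $zK^\mu/2$. Thus
\begin{equation}
 \int\dd\Phi_3\,p_2^\mu\,(p_3\!\cdot p_4)=\frac{K^\mu s^2}{24\cdot256\pi^3}.
 \label{eq:threebody}
\end{equation}
This integral reproduces the muon width $G_F^2m_\mu^5/(192\pi^3)$. Using $p_1\cdot K=u/2$ and $\avg{u^3}=384x^3$, the four channels contribute
\[
 4\times\frac1{4\pi^2}\,\frac{384x^3}{48\cdot256\pi^3}=\frac{1}{16\pi^5}\,\frac{x^3}{2}.
\]

For two incoming fermions with momenta $p$ and $p'$, define $s_0=2p\cdot p'$, $u=2k\cdot p$, and $u'=2k\cdot p'$. Then $s=s_0+u+u'$, and
\begin{equation}
 \begin{gathered}
 \avg{s_0^2}=192,\qquad \avg{uu'}=16x^2,\\
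 \avg{s_0u}=\avg{s_0u'}=48x .
 \end{gathered}
 \label{eq:moments}
\end{equation}
The outgoing momenta $q,q'$ satisfy
\[
 \int\dd\Phi_2\,q^\mu q'^\nu=\frac{s\,\eta^{\mu\nu}+2K^\mu K^\nu}{96\pi}.
\]
In two channels, which we call type I, the incoming pair is $(1,2)$ or $(3,4)$. In the four type-II channels, one leg from each pair is incoming. Integrating $(p_1\cdot p_2)(p_3\cdot p_4)$ over the final state gives
\begin{equation}
 \begin{aligned}
 \text{I:}\quad&\frac{s_0s}{32\pi}=\frac{s_0^2+s_0(u+u')}{32\pi},\\
 \text{II:}\quad&\frac{s_0s+(s_0+u)(s_0+u')}{192\pi}\\
 &\quad=\frac{2s_0^2+2s_0(u+u')+uu'}{192\pi}.
 \end{aligned}
 \label{eq:types}
\end{equation}
With Eq.~\eqref{eq:moments}, all type-I channels together contribute $12+6x$ to $F$, and all type-II channels contribute $8+4x+x^2/3$. Adding the cubic term gives Eq.~\eqref{eq:F}.

\section{Bounds on the Pauli factors}
\label{app:pauli}

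Define $\phi(E)=\ln(1+e^{-E})$, which is positive, decreasing, and convex. Since $n_F=e^{-E}e^{-\phi}$ and $1-n_F=e^{-\phi}$, Fermi statistics multiplies each Boltzmann integrand by $\exp[-\sum_{n=1}^4\phi(E_n)]$. Every monomial in Eq.~\eqref{eq:types} is nonnegative, so we can apply Jensen's inequality, $\avg{e^{-X}}\geq e^{-\avg X}$, to each separately.

The averages needed below are
\begin{equation}
 \phi_n=\int_0^\infty\frac{E^{n-1}e^{-E}}{(n-1)!}\,\phi(E)\,\dd E
 =\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j(j+1)^n}.
\end{equation}
Odd partial sums are upper bounds. They give $\phi_3<0.111$, $\phi_4<0.058$, $\phi_5<0.030$, and $\phi_6<0.016$.

\subsection{The outgoing pair}

Let $\psi(K)$ be the mean of $\phi(E_q)+\phi(E_{q'})$ for a pair that is isotropic in the rest frame of $K$. In the plasma frame, each energy is uniform between $K_-/2$ and $K_+/2$, where $K_\pm=K^0\pm|\mathbf K|$. Therefore
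\[
 \psi(K)=2\int_0^1\dd t\,\phi\!\left(\frac{(1-t)K_-+tK_+}{2}\right).
\]
Write $K=Q+k$, with $Q=p+p'$. The triangle inequality and $|\mathbf k|=\omega$ imply $K_\pm\geq Q_\pm$. Since $\phi$ decreases,
\begin{equation}
 \psi(K)\leq\psi(Q).
 \label{eq:monotone}
\end{equation}
This applies directly to type I, whose final state is isotropic.

For type II, the angular weight in the rest frame of $K$ is $(1-\mathbf n_1\cdot\mathbf n)(1+\mathbf n_2\cdot\mathbf n)$. Here $\mathbf n$ is the outgoing direction and $\mathbf n_{1,2}$ are the incoming directions. The sum $\phi(E_q)+\phi(E_{q'})$ is even in $\mathbf n$, so only the even part of the weight contributes. With $c=\mathbf n_1\cdot\mathbf n_2$, this part satisfies
\[
 1-(\mathbf n_1\!\cdot\mathbf n)(\mathbf n_2\!\cdot\mathbf n)
 \leq\frac{3-c}{2}=\frac32\left(1-\frac c3\right),
\]
because the quadratic form has smallest eigenvalue $(c-1)/2$. The mean of the weight is $1-c/3$. The weighted outgoing average is thus at most $\frac32\psi(K)\leq\frac32\psi(Q)$.

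\subsection{The constant and linear terms}

The bounds just obtained do not depend on the direction of $\mathbf k$. We can therefore average over that direction, which replaces $u+u'$ by $2xQ^0$. The two weights $s_0^2$ and $s_0Q^0$, and the Boltzmann factor, then depend only on $Q$. At fixed $Q$, the incoming pair is isotropic in its rest frame. For these two weights,
\[
 \avg{\psi(Q)}=\avg{\phi(E)+\phi(E')},
\]
where $E$ and $E'$ are the incoming energies.

For the weight $s_0^2$, each incoming energy has density proportional to $E^3e^{-E}$, and this average is $2\phi_4$. For $s_0(E+E')$, one energy has that density and the other has $E^2e^{-E}$, giving $\phi_3+\phi_4$. Adding the incoming and outgoing contributions multiplies these averages by $2$ for type I and by $5/2$ for type II. The constant and linear coefficients of $F$ are consequently replaced by at least
\begin{equation}
 \begin{aligned}
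 12e^{-4\phi_4}+8e^{-5\phi_4}&>15.5,\\
 6e^{-2(\phi_3+\phi_4)}+4e^{-\frac52(\phi_3+\phi_4)}&>6.9 .
 \end{aligned}
 \label{eq:c01}
\end{equation}

\subsection{The quadratic and cubic terms}

A simpler estimate suffices for the remaining terms. For $r$ outgoing legs, convexity and monotonicity give
\[
 \sum_{\rm out}\phi(E_n)\leq(r-1)\ln2+\phi(E_{\rm in}),
\]
where $E_{\rm in}$ is the total energy of the incoming fermions and is no larger than the total outgoing energy.

For the weight $uu'$, both incoming energies have density proportional to $E^2e^{-E}$, and their sum has $E^5e^{-E}$. For the weight $u^3$, the single incoming energy has $E^4e^{-E}$. The quadratic and cubic coefficients are therefore at least
\begin{equation}
 \tfrac13\cdot\tfrac12\,e^{-2\phi_3-\phi_6}>0.131,\qquad
 \tfrac12\cdot\tfrac14\,e^{-2\phi_5}>0.117 .
 \label{eq:c23}
\end{equation}
Equations~\eqref{eq:c01} and \eqref{eq:c23} establish Eq.~\eqref{eq:Fminus}.

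\section{Muon-mass correction}
\label{app:mass}

We give one leg a mass $m=m_\mu/T$ and work to order $m^2$ with Boltzmann statistics. Equation~\eqref{eq:M2} is unchanged, because it involves only left-handed fields.

If the incoming momentum $p$ is massive, its moments are combinations of $m^nK_n(m)$, with
\[
 m^nK_n(m)\simeq2^{n-1}(n-1)!\left[1-\frac{m^2}{4(n-1)}\right],\quad n\geq2 .
\]
With the normalization of Appendix~\ref{app:phase}, the shifts are
\[
 \begin{aligned}
 \delta\!\avg{s_0^2}&=-24m^2,& \delta\!\avg{uu'}&=-4m^2x^2,\\
 \delta\!\avg{s_0u}&=-4m^2x,& \delta\!\avg{s_0u'}&=-12m^2x,\\
 \delta\!\avg{u^3}&=-32m^2x^3 .
 \end{aligned}
\]
We also need $\avg{s_0}=8$, $\avg{u'}=4x$, and $\avg{u^2}=32x^2$.

In the unexpanded forms of Eq.~\eqref{eq:types}, an incoming muon changes $s$ to $s+m^2$ and $s_0+u$ to $s_0+u+2m^2$. The type-I channel then changes $F$ by $-m^2(1+x)/2$. Each of the two type-II channels changes it by $-m^2(6+6x+x^2)/48$.

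For an outgoing muon, with $r=m^2/s$,
\[
 \int\dd\Phi_2\,q^\mu q'^\nu=\frac{(1-r)^2}{96\pi}
 \left[(1-r)s\,\eta^{\mu\nu}+2(1+2r)K^\mu K^\nu\right].
\]
The type-I channel contributes $-m^2/2$, and each of the two type-II channels contributes $-m^2/8$.

With one incoming fermion, an incoming muon replaces $u^3$ by $u^3+4m^2u^2$. An outgoing muon multiplies Eq.~\eqref{eq:threebody} by the usual $V-A$ decay factor $1-8r+\cdots$, which occurs in three channels. Together these change $F$ by $-m^2(5x^2/24+x^3/96)$.

The total change per muon leg is $-m^2F_1(x)$, with
\begin{equation}
 F_1(x)=\frac32+\frac{3x}{4}+\frac{x^2}{4}+\frac{x^3}{96}<0.1\,F(x).
\end{equation}
The inequality holds for all $x\geq0$, since the cubic $0.1F-F_1$ has minimum $0.37$, near $x=2.9$.

It remains to count the muon legs. Let $v_\alpha$ be the variance of the $g_i$ with weights $|U_{\alpha i}|^2$. Then $S_{\mu\mu}=2v_\mu$ and $S_{e\mu}=S_{\mu e}\geq v_e+v_\mu$. The mean number of muon legs, $(2S_{e\mu}+2S_{\mu\mu})/S$, is therefore at most $3/2$. This gives the factor in Eq.~\eqref{eq:Gamma0}.

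\begin{thebibliography}{99}

\bibitem{HuangNath}
G.-y. Huang and N. Nath, Eur. Phys. J. C \textbf{78}, 922 (2018), arXiv:1809.01111.

\bibitem{Source}
B. A. Couto e Silva and B. L. S\'anchez-Vega, \emph{Energy-independent neutrino dephasing from an ultralight axion-like background}, arXiv:2608.25069.

\bibitem{DeRomeri}
V. De Romeri, C. Giunti, T. Stuttard, and C. A. Ternes, JHEP \textbf{09}, 097 (2023), arXiv:2306.14699.

\bibitem{Beccaria}
M. Beccaria and C. A. Ternes, arXiv:2606.13362.

\bibitem{Brust}
C. Brust, D. E. Kaplan, and M. T. Walters, JHEP \textbf{12}, 058 (2013), arXiv:1303.5379.

\bibitem{Baumann}
D. Baumann, D. Green, and B. Wallisch, Phys. Rev. Lett. \textbf{117}, 171301 (2016), arXiv:1604.08614.

\bibitem{Chung}
Y. Chung, F. Goertz, M. Hager, and J. Lauer, \emph{Probing neutrinophilic axion-like particles in tritium beta decay}, arXiv:2609.12942.

\bibitem{ADG}
W. Altmannshofer, J. A. Dror, and S. Gori, Phys. Rev. Lett. \textbf{130}, 241801 (2023), arXiv:2209.00665.

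\bibitem{Cordero}
R. Cordero \emph{et al.}, \emph{Neutrino Lorentz invariance violation and ultralight axion-like dark matter searches at the European Spallation Source}, arXiv:2407.02729.

\bibitem{Brzeminski}
D. Brzeminski, S. Das, A. Hook, and C. Ristow, \emph{Constraining vector dark matter with neutrino experiments}, arXiv:2212.05073.

\bibitem{Arguelles}
C. A. Arg\"uelles, K. Farrag, and T. Katori, \emph{Ultra-light dark matter limits from astrophysical neutrino flavor}, arXiv:2404.10926.

\bibitem{Weldon}
H. A. Weldon, Phys. Rev. D \textbf{28}, 2007 (1983).

\bibitem{Bodeker}
D. B\"odeker, M. Sangel, and M. W\"ormann, Phys. Rev. D \textbf{93}, 045028 (2016), arXiv:1510.06742.

\bibitem{Notari}
A. Notari, F. Rompineve, and G. Villadoro, Phys. Rev. Lett. \textbf{131}, 011004 (2023), arXiv:2211.03799.

\bibitem{Borsanyi}
S. Borsanyi \emph{et al.}, Nature \textbf{539}, 69 (2016), arXiv:1606.07494, Supplementary Information.

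\bibitem{GoldsteinHill}
S. Goldstein and J. C. Hill, \emph{A 2\% determination of $N_{\rm eff}$ from primordial element abundance, cosmic microwave background, and baryon acoustic oscillation measurements}, arXiv:2603.13226.

\bibitem{IceCubeLV}
M. G. Aartsen \emph{et al.} (IceCube Collaboration), Nature Phys. \textbf{14}, 961 (2018), arXiv:1709.03434.

\bibitem{IceCubeDec}
R. Abbasi \emph{et al.} (IceCube Collaboration), \emph{Planck-scale constraints on quantum gravity-induced neutrino decoherence with IceCube}, arXiv:2610.14144.

\end{thebibliography}
\end{document}
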